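\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\lt}{\triangleleft}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Conj}{{\rm Conj}}
\newcommand{\CoComCoalg}{{\rm CoComCoalg}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Conjugation Is Not Finitely Axiomatizable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The operation $x\lt y=y^{-1}xy$ in a group is idempotent and self-distributive, and it has been known since 1994 that it obeys further laws. We prove that no finite set of laws implies all of them. No set of laws in a bounded number of variables does so either, and the laws in three variables already need infinitely many axioms. The laws of racks and of the adjoint map of cocommutative Hopf algebras are likewise not finitely based. The proofs attach determinants of Alexander type to a law, and test the law in shelves made of linear subspaces.

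We also prove that no finite set of first-order conditions characterizes the quandles that embed in groups. This is the analogue for quandles of Malcev's theorem on semigroups.
\end{abstract}

\section{Introduction}

Carter, Crans, Elhamdadi and Saito \cite{CCES} single out self-distributivity,
$$(a\lt b)\lt c=(a\lt c)\lt(b\lt c),$$
as the feature shared by group conjugation, the Lie bracket, and the adjoint map of a Hopf algebra. They build a cohomology theory on this one law, and they ask for the precise relationships among these structures. The most basic form of that question is how much of conjugation the law captures, and what has to be added to capture the rest.

For the commutator bracket over a field the corresponding answer is classical. By the Poincar\'e--Birkhoff--Witt theorem, the two axioms of a Lie algebra imply every law of the commutator, and every algebra that satisfies them embeds in an associative algebra. For conjugation, Joyce \cite{Joyce} showed that the quandle axioms imply every law, provided that the inverse operation is included in the language. The structures of \cite{CCES}, however, have a single operation, which need not be invertible. In this setting Dr\'apal, Kepka and Mus\'{\i}lek \cite{DKM} and Larue \cite{Larue} discovered that idempotency and self-distributivity are not enough: the law
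\begin{equation}\label{DKMlaw}
(z\lt(a\lt b))\lt(b\lt a)=(z\lt a)\lt(b\lt(b\lt a))
\end{equation}
holds in every group and does not follow from them. Further laws were found in \cite{Larue} and by Stanovsk\'y \cite{Stan}. This leaves the problem of whether finitely many laws imply all the others; see \cite{Stan}, and \cite{Deh} for a survey of the surrounding questions. To our knowledge the problem has remained open.

In this paper we solve it in the negative, in a strong form. Every finite set of laws of conjugation holds in some {\it finite} shelf that violates another law of conjugation in three variables (Theorem~\ref{finitethm}). For every $n\geq 2$ there is a shelf that obeys all laws of conjugation in $n$ variables and violates one in $n+1$ variables (Theorem~\ref{varthm}). It follows that no finite list of diagrammatic relations axiomatizes the adjoint map of cocommutative Hopf algebras (Theorem~\ref{hopfthm}).

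The second half of the statement about Lie algebras fails just as badly. It is well known that some quandles do not embed in any group; see \cite{AK} for recent criteria. We show that no finite set of first-order conditions characterizes those that do (Theorem~\ref{embthm}). Malcev \cite{Malcev} proved the corresponding theorem for semigroups.

The idea behind the first group of results is that each law has a polynomial attached to it, and can fail in our test shelves only at the zeros of that polynomial. Several ingredients are borrowed. Adjoining to a quandle a set on which it acts is a standard construction. Our vectors are those of the multivariable Alexander quandle, and their exterior products are used in a similar way in Alexander invariants of tangles \cite{BCF}. The computation of the rank of a product of reflections follows R.~W.~Carter \cite{RCarter}. The laws in Section~\ref{lawsec} may well overlap with those of \cite{Larue,Stan}; what is new is that they escape every finite set of axioms.

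The paper is arranged as follows. Section~\ref{revsec} reviews shelves and fixes notation for their laws. Two families of laws are presented in Section~\ref{lawsec}. In Section~\ref{detsec} we define the determinants of a law and prove the identity on which the argument rests. The test shelves are constructed in Section~\ref{modelsec}, and Section~\ref{mainsec} contains the main results. Section~\ref{embsec}, which can be read separately, treats embeddings in groups. We close with some questions.

\section{Shelves and Their Laws}\label{revsec}

\subsection{Review of Quandles}

A {\it shelf} is a set with a self-distributive operation $\lt$. It is a {\it spindle} if $a\lt a=a$ for all $a$. It is a {\it rack} if each right translation $R_b\colon a\mapsto a\lt b$ is bijective, and a {\it quandle} if it is both a spindle and a rack. A group $G$ with $a\lt b=b^{-1}ab$ is a quandle, denoted by $\Conj(G)$. We let permutations act on the right, so that in a rack
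\begin{equation}\label{Rconj}
R_{a\lt b}=R_b^{-1}R_aR_b .
\end{equation}

\subsection{Terms and Lists}

Let $X$ be a finite set of variables and $F$ the free group on $X$. A {\it term} is an expression formed from variables by means of $\lt$ alone. The {\it head} $h(u)$ of a term $u$ is its leftmost variable. The value of $u$ in $\Conj(F)$ is written $|u|$; it is a conjugate of $h(u)$. For a list of terms $\bu=(u_1,\ldots,u_n)$, possibly empty, we put
$$z\lt\bu=(\cdots((z\lt u_1)\lt u_2)\cdots)\lt u_n,\qquad |\bu|=|u_1|\cdots|u_n| .$$
Every term has the form $x\lt\bu$ for a unique variable $x$ and a unique list $\bu$.

\begin{definition}{\rm
A {\it law of conjugation} is an identity $u\approx v$ between terms that holds in $\Conj(G)$ for every group $G$. Equivalently, $|u|=|v|$. A {\it basis} for a set of laws is a subset from which all of them follow.
}\end{definition}

\begin{lemma}\label{basiclem}
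{\rm (i)} If $|\bu|=|\bv|$, then $\bu$ and $\bv$ have the same heads, counted with multiplicity, and $z\lt\bu\approx z\lt\bv$ holds in every rack.

{\rm (ii)} If $x\lt\bu\approx x'\lt\bv$ is a law of conjugation, then $x=x'$ and $|\bu|=x^e|\bv|$ for some $e\in\Z$.

{\rm (iii)} Every law of conjugation holds in every quandle.
\end{lemma}
{\it Proof.} The assertions about heads follow by abelianizing $F$. Assign elements of a rack to the variables, and let $R$ be the homomorphism from $F$ that sends each variable to its right translation. By (\ref{Rconj}), the right translation by the value of a term $u$ is $R(|u|)$. This gives (i). In (ii), the element $|\bu||\bv|^{-1}$ commutes with $x$, so it is a power of $x$. In a quandle $R(x)$ fixes the value of $x$, so (iii) follows from (ii). $\Box$

\section{Two Families of Laws}\label{lawsec}

Both families are obtained by applying the Yang--Baxter move $(u,v)\mapsto(v,u\lt v)$, which preserves the product of a list, and then cancelling one entry.

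For the first family, define
$$w_0=a,\qquad w_1=b,\qquad w_{k+1}=w_{k-1}\lt w_k,\qquad c_k=w_k\lt a .$$
For $k\geq1$, let $L_k$ be the identity
$$L_k:\qquad z\lt(\,w_{k+1},\ c_k\,)\ \approx\ z\lt(\,a,\ b\lt c_k\,).$$
It has three variables, and $L_1$ is (\ref{DKMlaw}).

For the second family, let $r\geq1$, and define $y=a\lt(b_1,\ldots,b_r)$ and $c=y\lt a$. Let $M_r$ be the identity
$$M_r:\qquad z\lt(\,b_1\lt y,\ \ldots,\ b_r\lt y,\ c\,)\ \approx\ z\lt(\,a,\ b_1\lt c,\ \ldots,\ b_r\lt c\,).$$
It has $r+2$ variables.

\begin{proposition}\label{lawprop}
The identities $L_k$ and $M_r$ hold in every rack. In particular they are laws of conjugation.
\end{proposition}
{\it Proof.} By Lemma~\ref{basiclem}(i) it is enough to compare products in $F$. We omit the bars. Since $w_kw_{k+1}=w_{k-1}w_k=\cdots=ab$ and $ac_k=w_ka$, we have
$$w_k\cdot w_{k+1}c_k=abc_k=ac_k\,(b\lt c_k)=w_k\cdot a\,(b\lt c_k).$$
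Cancelling $w_k$ gives $L_k$.

Put $B=b_1\cdots b_r$. Then $By=aB$ and $y^{-1}a=ac^{-1}$. Hence
$$y^{-1}By\cdot c=y^{-1}aBc=a\cdot c^{-1}Bc ,$$
and the outer expressions are the products of the two lists in $M_r$. $\Box$

\section{The Determinants of a Law}\label{detsec}

\subsection{Vectors of Terms}

Let $\Lambda=\Z[\tau_x^{\pm1}:x\in X]$, and let $\Lambda^X$ be the free module with basis $(e_x)_{x\in X}$. For a term $u$ write $\tau_u=\tau_{h(u)}$. Define $[u]\in\Lambda^X$ by
$$[x]=e_x,\qquad [u\lt v]=\tau_v[u]+(1-\tau_v)[v].$$
The coordinates of $[u]$ add up to $1$. When all the $\tau_x$ are set equal to $1$, the vector $[u]$ becomes $e_{h(u)}$.

\begin{definition}{\rm
A list $\bu=(u_1,\ldots,u_n)$ is {\it simple} if its heads are pairwise distinct. For a simple list put
$$\omega(\bu)=[u_1]\wedge\cdots\wedge[u_n],$$
and let $D(\bu)\in\Lambda$ be the coefficient of $e_{h(u_1)}\wedge\cdots\wedge e_{h(u_n)}$ in $\omega(\bu)$. For the empty list both are $1$.
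}\end{definition}

Note that $D(\bu)$ takes the value $1$ at $(1,\ldots,1)$. The product $|\bu|$ does not determine $\omega(\bu)$, as we shall see. The main point is that it does determine $\omega(\bu)$ up to a scalar.

\begin{proposition}\label{wedgeprop}
If $\bu$ and $\bv$ are simple lists with $|\bu|=|\bv|$, then
$$D(\bv)\,\omega(\bu)=\pm D(\bu)\,\omega(\bv).$$
\end{proposition}
{\it Proof.} We represent the variables by generic reflections, and specialize at the end. Take indeterminates $\alpha_{xy}$ for $x\neq y$, and put $\alpha_{xx}=1$. Let $\Lambda'=\Lambda[\alpha_{xy}]$, and let $\mathbb{K}$ be its field of fractions. Define linear forms $\psi_x$ on $\mathbb{K}^X$ by $\psi_x(e_y)=\alpha_{xy}$. Let $F$ act on $\mathbb{K}^X$ on the right by
$$p\cdot x^{\pm1}=p+(\tau_x^{\mp1}-1)\,\psi_x(p)\,e_x .$$
These two maps are mutually inverse because $\psi_x(e_x)=1$. Define a vector $e_u$ and a form $\psi_u$ for every term by the recursion
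$$e_{u\lt v}=\tau_v\,(e_u\cdot|v|),\qquad \psi_{u\lt v}(p)=\tau_v^{-1}\,\psi_u(p\cdot|v|^{-1}).$$
Their coefficients lie in $\Lambda'$. By induction on $u$,
\begin{equation}\label{refl}
p\cdot|u|^{\pm1}=p+(\tau_u^{\mp1}-1)\,\psi_u(p)\,e_u .
\end{equation}

At the specialization $\tau_x=1$, $\alpha_{xy}=0$ for $x\ne y$, the action is trivial. There $e_u$ becomes $e_{h(u)}$, and $\psi_u$ becomes the corresponding coordinate form. Since $\bu$ is simple, the vectors $e_{u_1},\ldots,e_{u_n}$ are therefore linearly independent over $\mathbb{K}$, and so are the forms $\psi_{u_1},\ldots,\psi_{u_n}$.

We claim that the image of $N\colon p\mapsto p\cdot|\bu|-p$ is the span of the $e_{u_i}$. Put $p_0=p$ and $p_i=p_{i-1}\cdot|u_i|$. By (\ref{refl}),
$$N(p)=\sum_{i=1}^n(\tau_{u_i}^{-1}-1)\,\psi_{u_i}(p_{i-1})\,e_{u_i},$$
so the image lies in that span. If $N(p)=0$, then every $\psi_{u_i}(p_{i-1})$ vanishes. It follows that $p_i=p$ and $\psi_{u_i}(p)=0$ for all $i$. Thus $N$ has rank at least $n$, which proves the claim.

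The map $N$ depends only on $|\bu|$. Hence the $e_{u_i}$ and the $e_{v_i}$ span the same subspace, and their exterior products $\Omega(\bu)$ and $\Omega(\bv)$ are proportional. The two lists have the same set of heads. Let $d(\bu)$ and $d(\bv)$ be the coefficients of $e_{h(u_1)}\wedge\cdots\wedge e_{h(u_n)}$ in these two products. Then
\begin{equation}\label{generic}
d(\bv)\,\Omega(\bu)=d(\bu)\,\Omega(\bv),
\end{equation}
and this is an identity over $\Lambda'$.

Now set every $\alpha_{xy}$ equal to $1$. Each $\psi_x$ becomes the sum of the coordinates, which we call $\sigma$. We check by induction that $e_u$ becomes $[u]$ and $\psi_u$ becomes $\sigma$. If this holds for $u$ and $v$, then (\ref{refl}) gives
$$e_{u\lt v}=\tau_v\bigl([u]+(\tau_v^{-1}-1)[v]\bigr)=[u\lt v],\qquad
\sigma(p\cdot|v|^{-1})=\tau_v\,\sigma(p),$$
as required. So (\ref{generic}) specializes to the stated identity, the sign coming from the order of the heads. $\Box$

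\subsection{The Determinants of the Two Families}

Suppose that the heads of a simple list are exactly the variables that occur in it, one of which is $a$. Regard the vectors $[u_i]$ as points of the affine hyperplane on which the coordinates add up to $1$, and take $e_a$ as origin. Then $D(\bu)$ is, up to sign, the determinant of the differences between one of these points and the others. This applies to the lists in $L_k$ and $M_r$.

Define
$$f_k(s)=1+2s+\cdots+2s^k,\qquad g_k(s)=2+2s+\cdots+2s^{k-1}+s^k .$$
The polynomial $g_k$ is irreducible over $\Q$ by Eisenstein's criterion, and hence so is $f_k(s)=s^kg_k(s^{-1})$. They are not proportional. Thus no two of the polynomials $f_1,g_1,f_2,g_2,\ldots$ have a common complex root.

\begin{lemma}\label{Llem}
At $\tau_a=\tau_b=-s$, the lists on the left and right of $L_k$ have determinants $\pm f_k(s)$ and $\pm s\,g_k(s)$, respectively.
\end{lemma}
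{\it Proof.} Use the affine coordinate in which $a=0$ and $b=1$, so that $u\lt v=-su+(1+s)v$. The recursion gives $w_{k+1}-w_k=s(w_k-w_{k-1})$. Therefore
$$w_k=1+s+\cdots+s^{k-1},\qquad c_k=-(s+\cdots+s^k).$$
We find $w_{k+1}-c_k=f_k(s)$ and $(b\lt c_k)-a=-s+(1+s)c_k=-s\,g_k(s)$. $\Box$

\begin{lemma}\label{Mlem}
Put $t=\tau_a$ and $T=\tau_{b_1}\cdots\tau_{b_r}$. The lists on the left and right of $M_r$ have determinants
$$\pm t^{r-1}\bigl(t+(1-2t)(1-T)\bigr)\qquad\mbox{and}\qquad \pm t^r\bigl(1+(1-t)(1-T)\bigr),$$
respectively.
\end{lemma}
{\it Proof.} Use affine coordinates in which $a=0$ and $b_1,\ldots,b_r$ is the standard basis. The coordinates of $y$ add up to $1-T$. Both $y$ and $c$ have head $a$, and $c=ty$. The differences to be considered are
$$(b_i\lt y)-c=tb_i+(1-2t)y,\qquad (b_i\lt c)-a=tb_i+t(1-t)y .$$
For any scalar $\mu$, the matrix with rows $b_i+\mu y$ has determinant $1+\mu(1-T)$. $\Box$

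\section{Shelves of Subspaces}\label{modelsec}

\subsection{The Construction}

Let $K$ be a field, $J$ a finite set, and ${\bf t}=(t_j)_{j\in J}$ a family of nonzero elements of $K$. Let $A\subset K^J$ be the affine hyperplane on which the coordinates add up to $1$. On $Q=J\times A$ define
$$(i,p)\lt(j,q)=(i,\ t_jp+(1-t_j)q).$$
Thus $(j,q)$ acts by the homothety with center $q$ and ratio $t_j$. Conjugating a homothety by an invertible affine map moves its center by that map and preserves its ratio. Hence $Q$ is a quandle.

Let $Y$ consist of a symbol $\infty$ and of all pairs $(I,W)$, where $I$ is a subset of $J$ and $W$ is a linear subspace of $K^J$. We extend $\lt$ to the disjoint union
$$S(K,{\bf t})=Q\sqcup Y$$
as follows. Elements of $Y$ act trivially: $a\lt\eta=a$ for all $a$ and all $\eta\in Y$. Elements of $Q$ fix $\infty$, and
$$(I,W)\lt(j,q)=\left\{\begin{array}{ll}(I\cup\{j\},\ W+Kq)&\mbox{if } j\notin I\mbox{ and } q\notin W,\\ \infty&\mbox{otherwise.}\end{array}\right.$$
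Observe that $S(K,{\bf t})$ is finite when $K$ is.

\begin{lemma}\label{actlem}
The successive action of $(j_1,q_1),\ldots,(j_n,q_n)$ on $Y$ depends only on the multiset $\{j_1,\ldots,j_n\}$ and on $q_1\wedge\cdots\wedge q_n$ up to a nonzero scalar.
\end{lemma}
{\it Proof.} If two of the $j_i$ agree, or if the exterior product is zero, then all of $Y$ is sent to $\infty$. Otherwise the exterior product determines the span $U$ of the $q_i$. Put $I'=\{j_1,\ldots,j_n\}$. The pair $(I,W)$ is sent to $(I\cup I',W+U)$ if $I\cap I'=\emptyset$ and $W\cap U=0$, and to $\infty$ if not. $\Box$

\begin{proposition}
$S(K,{\bf t})$ is a spindle.
\end{proposition}
{\it Proof.} Idempotency is clear. Consider $(a\lt b)\lt c$ and $(a\lt c)\lt(b\lt c)$. If $c\in Y$, both equal $a\lt b$. If $b\in Y$, then $b\lt c\in Y$, and both equal $a\lt c$. If $a,b,c\in Q$, they agree because $Q$ is a quandle. In the remaining case $a\in Y$, $b=(i,p)$ and $c=(j,q)$. Since
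$$q\wedge(t_jp+(1-t_j)q)=-t_j\,p\wedge q,$$
Lemma~\ref{actlem} shows that the lists $(b,c)$ and $(c,b\lt c)$ act on $Y$ in the same way. $\Box$

\subsection{Which Laws Hold}

Let $Z$ be a set of variables. For a term $u$ with $h(u)\notin Z$, define a term $u^Z$, free of the variables in $Z$, by
$$x^Z=x,\qquad (u\lt v)^Z=\left\{\begin{array}{ll}u^Z&\mbox{if } h(v)\in Z,\\ u^Z\lt v^Z&\mbox{if } h(v)\notin Z.\end{array}\right.$$
For a list $\bu$, form $\bu^Z$ by deleting the entries whose heads lie in $Z$ and replacing each remaining entry $u$ by $u^Z$. The endomorphism of $F$ that kills $Z$ and fixes the other variables sends $|u|$ to $|u^Z|$ and $|\bu|$ to $|\bu^Z|$.

Let $\lambda$ be a law of conjugation, and let $X$ be the set of its variables. By Lemma~\ref{basiclem}(ii) we may write $\lambda$ as $x\lt\bu\approx x\lt\bv$, and
\begin{equation}\label{erased}
|\bu^Z|=|\bv^Z|\qquad\mbox{whenever } x\in Z .
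\end{equation}
In particular, for such $Z$ the list $\bu^Z$ is simple if and only if $\bv^Z$ is.

\begin{definition}{\rm
The {\it polynomial of the law} $\lambda$ is
$$P_\lambda=\prod_Z D(\bu^Z)\,D(\bv^Z),$$
where the product is over the sets $Z\subset X$ such that $x\in Z$ and $\bu^Z$ is simple.
}\end{definition}

If $\lambda$ has $n$ variables, then $P_\lambda$ is a Laurent polynomial with integer coefficients in the $n-1$ indeterminates $\tau_y$, $y\ne x$. It satisfies
\begin{equation}\label{atone}
P_\lambda(1,\ldots,1)=1 .
\end{equation}
Consequently $P_\lambda$ remains nonzero when some of its indeterminates are identified.

\begin{proposition}\label{critprop}
Let $\lambda$ be a law of conjugation. Suppose that $P_\lambda$ is nonzero at every point whose coordinates are chosen, with repetitions allowed, among the $t_j$. Then $\lambda$ holds in $S(K,{\bf t})$.
\end{proposition}
{\it Proof.} Assign elements of $S(K,{\bf t})$ to the variables, and let $Z$ be the set of variables whose values lie in $Y$. The value of a term lies in $Y$ exactly when its head is in $Z$, and in that case it acts trivially. So a term $u$ with $h(u)\notin Z$ has the same value as $u^Z$, and a list $\bu$ acts in the same way as $\bu^Z$.

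Suppose first that $x\notin Z$. Then $(x\lt\bu)^Z\approx(x\lt\bv)^Z$ is a law of conjugation whose variables all have values in the quandle $Q$. It holds by Lemma~\ref{basiclem}(iii).

Now suppose that $x\in Z$. We must show that $\bu^Z$ and $\bv^Z$ act on $Y$ in the same way. Let $(j_y,q_y)$ be the value of $y\notin Z$. A term $u$ in these variables has the value $(j_{h(u)},q_u)$, where $q_u$ is obtained from $[u]$ by the substitution $\tau_y\mapsto t_{j_y}$, $e_y\mapsto q_y$. By (\ref{erased}), the two lists have the same heads, so they give the same multiset of elements of $J$. If the lists are not simple, then this multiset has a repetition, and both lists send all of $Y$ to $\infty$.

If they are simple, apply the substitution to the identity of Proposition~\ref{wedgeprop}. The scalars $D(\bu^Z)$ and $D(\bv^Z)$ divide $P_\lambda$, so their images are nonzero. Hence the exterior products of the vectors $q_u$ over the two lists differ by a nonzero scalar, and Lemma~\ref{actlem} applies. $\Box$

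\begin{lemma}\label{faillem}
Let $\bu$ and $\bv$ be simple lists of terms in a set of variables $J$, each having $J$ as its set of heads, and let $z\notin J$. Suppose that exactly one of $D(\bu)$ and $D(\bv)$ vanishes at $\tau_j=t_j$. Then $z\lt\bu\approx z\lt\bv$ fails in $S(K,{\bf t})$.
\end{lemma}
{\it Proof.} Give each variable $j$ the value $(j,e_j)$, and give $z$ the value $(\emptyset,0)$. The side with nonzero determinant has the value $(J,K^J)$. The other side has the value $\infty$. $\Box$

\section{The Laws Have No Finite Basis}\label{mainsec}

\subsection{Groups, Quandles and Racks}

\begin{theorem}\label{finitethm}
Let $\Sigma$ be a finite set of laws of conjugation. For all sufficiently large $k$, there is a finite spindle that satisfies $\Sigma$ and violates $L_k$.
\end{theorem}
{\it Proof.} By (\ref{atone}), the Laurent polynomial
$$P(t)=\prod_{\lambda\in\Sigma}P_\lambda(t,\ldots,t)$$
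is nonzero. Let $\xi$ be a complex root of $g_k$. It has degree $k$ over $\Q$, so $P(-\xi)\neq0$ once $k$ is large. Also $\xi\ne0$ and $f_k(\xi)\neq0$.

Let $K$ be the quotient of the ring
$$\Z\bigl[\,\xi,\ \xi^{-1},\ P(-\xi)^{-1},\ f_k(\xi)^{-1}\bigr]$$
by a maximal ideal. It is a field that is finitely generated as a ring, so it is finite. Let $s$ be the image of $\xi$. In $K$ we have $g_k(s)=0$, whereas $s$, $P(-s)$ and $f_k(s)$ are nonzero. Take $J=\{a,b\}$ and $t_a=t_b=-s$. The finite spindle $S(K,{\bf t})$ satisfies $\Sigma$ by Proposition~\ref{critprop}. It violates $L_k$ by Lemmas~\ref{Llem} and \ref{faillem}. $\Box$

\begin{theorem}\label{varthm}
For every $r\geq1$ there is a spindle that satisfies all laws of conjugation in at most $r+1$ variables and violates the law $M_r$, which has $r+2$ variables.
\end{theorem}
{\it Proof.} Let $K=\Q(t,t_1,\ldots,t_{r-1})$ be a field of rational functions in $r$ indeterminates. Define $t_r\in K$ by
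$$T=t_1\cdots t_r=\frac{2-t}{1-t}.$$
Take $J=\{a,b_1,\ldots,b_r\}$, with parameters $t,t_1,\ldots,t_r$ in this order. Since $t=(2-T)/(1-T)$, each of these $r+1$ parameters is a rational function of the others. So any $r$ of them generate $K$, and are algebraically independent over $\Q$.

Let $\lambda$ be a law of conjugation in at most $r+1$ variables. Then $P_\lambda$ has at most $r$ indeterminates, so any substitution of parameters into it involves at most $r$ different ones. By (\ref{atone}) and algebraic independence, the result is nonzero. Hence $\lambda$ holds in $S(K,{\bf t})$ by Proposition~\ref{critprop}.

On the other hand, $1-T=-1/(1-t)$, so that
$$1+(1-t)(1-T)=0,\qquad t+(1-2t)(1-T)=\frac{-t^2+3t-1}{1-t}\neq0 .$$
By Lemmas~\ref{Mlem} and \ref{faillem}, the law $M_r$ fails. $\Box$

\begin{corollary}\label{maincor}
Let ${\cal K}$ be the class of conjugation quandles of groups, the class of all quandles, or the class of all racks. The laws in the operation $\lt$ that hold in ${\cal K}$ have no basis in a bounded number of variables. No finite set of them implies all those in three variables.
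\end{corollary}
{\it Proof.} The laws of ${\cal K}$ are laws of conjugation, and they include all the $L_k$ and $M_r$ by Proposition~\ref{lawprop}. Apply Theorems~\ref{varthm} and \ref{finitethm}. $\Box$

\bigskip

In particular, the closure under $\lt$ of a basis of the free group of rank three is not finitely presented as a shelf. Indeed, defining relations on that basis are laws of conjugation, and they imply every $L_k$.

\begin{theorem}\label{indepthm}
No law $L_k$ follows from the spindle axioms together with the laws $L_j$, $j\neq k$. Consequently there are $2^{\aleph_0}$ varieties of spindles that contain all quandles.
\end{theorem}
{\it Proof.} In the definition of $P_{L_j}$, the set $Z=\{z\}$ contributes the two determinants of Lemma~\ref{Llem}. Any larger set $Z$ leaves lists of length at most one, in at most one variable, and these have determinant $1$. Therefore
$$P_{L_j}(-s,-s)=\pm s\,f_j(s)\,g_j(s).$$
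Let $\xi$ be a root of $g_k$, and take $K=\Q(\xi)$, $J=\{a,b\}$ and $t_a=t_b=-\xi$. Then $S(K,{\bf t})$ satisfies $L_j$ for $j\ne k$ by Proposition~\ref{critprop}, and it violates $L_k$ by Lemmas~\ref{Llem} and \ref{faillem}. Different subsets of $\{L_1,L_2,\ldots\}$ thus define different varieties of spindles, and each of these contains all quandles. $\Box$

\subsection{Hopf Algebras}

Fix a ground field $\F$, and let $\CoComCoalg$ be the category of cocommutative counital coalgebras over it. Following \cite{CCES}, a {\it shelf in} $\CoComCoalg$ is an object $(C,\Delta,\epsilon)$ with a coalgebra morphism $q\colon C\otimes C\to C$ that satisfies the self-distributive law, the repeated argument being copied by $\Delta$. If $S$ is a shelf, then the vector space $\F S$, with the elements of $S$ grouplike and $q$ induced by $\lt$, is an example. So is a cocommutative Hopf algebra with its adjoint map
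$$q(x\otimes y)=\mathsf{S}(y_{(1)})\,x\,y_{(2)},$$
where $\mathsf{S}$ is the antipode.

By a {\it diagram} we mean a formal map $C^{\otimes n}\to C^{\otimes m}$ built from $q$, $\Delta$, $\epsilon$, the identity and the transposition by composition and tensor product. A {\it relation} is an equation $\sum_i\gamma_i{\cal D}_i=0$, where $\gamma_i\in\F$ and the ${\cal D}_i$ are diagrams with the same $n$ and $m$. Call a relation {\it adjoint} if it holds in every cocommutative Hopf algebra over $\F$.

\begin{theorem}\label{hopfthm}
For every finite set of adjoint relations, there is a finite-dimensional shelf in $\CoComCoalg$ that satisfies them and violates another adjoint relation.
\end{theorem}
{\it Proof.} Applied to $x_1\otimes\cdots\otimes x_n$, with the $x_i$ in a shelf $S$, a diagram gives $u_1\otimes\cdots\otimes u_m$ for certain terms $u_i$ that depend only on the diagram. Consider an adjoint relation, and sort its diagrams into classes according to the tuple $(|u_1|,\ldots,|u_m|)$. The relation holds in the group algebra of the free group on $x_1,\ldots,x_n$, so the coefficients in each class add up to zero. The equalities between corresponding terms within the classes form a finite set of laws of conjugation. If $S$ satisfies these laws, then $\F S$ satisfies the relation. By Theorem~\ref{finitethm}, there is therefore a finite spindle $S$ that violates some $L_k$ and is such that $\F S$ satisfies all the given relations.

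Each side of $L_k$ defines a diagram $C^{\otimes3}\to C$, with repeated variables copied by $\Delta$. The two diagrams differ on $\F S$. Let $H$ be a cocommutative Hopf algebra. The coalgebra morphisms $H^{\otimes3}\to H$ form a group under convolution, in which $q(f\otimes g)\Delta=g^{-1}fg$. The two diagrams are the values of the two sides of $L_k$ at the three projections, so they agree on $H$. Their equality is thus an adjoint relation. $\Box$

\section{Quandles That Do Not Embed in Groups}\label{embsec}

Call a quandle {\it embeddable} if it is isomorphic to a subquandle of $\Conj(G)$ for some group $G$. Laws cannot detect this property, by Lemma~\ref{basiclem}(iii). We show that finitely many first-order conditions cannot characterize it either.

Let $K$ be a field and $t\in K\setminus\{0,1\}$. Let $N$ be the Heisenberg group $K^3$, with product and automorphism
$$(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy'),\qquad \theta(x,y,z)=(tx,\,t^{-1}y,\,z).$$
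Let $E(K,t)$ be the generalized Alexander quandle on the set $N$ given by $g\lt h=\theta(gh^{-1})h$. In coordinates, $(x,y,z)\lt(x',y',z')$ equals
\begin{equation}\label{Eformula}
\bigl(\,tx+(1-t)x',\ \ t^{-1}y+(1-t^{-1})y',\ \ z+(t-1)(x-x')y'\,\bigr).
\end{equation}
So $E(K,t)$ is the abelian extension, in the sense of \cite{CENS}, of an Alexander quandle on $K^2$ by the $2$-cocycle $(t-1)(x-x')y'$.

\begin{lemma}\label{nonemblem}
If $p$ is prime, then $E(\F_p,t)$ is not embeddable.
\end{lemma}
{\it Proof.} Suppose that $E=E(\F_p,t)$ is a subquandle of $\Conj(G)$. We may assume that $E$ generates $G$. Then $G$ acts on $E$ by conjugation, and an element that acts trivially is central in $G$.

An element $h\in E$ acts by $g\mapsto\theta(g)\,\theta(h)^{-1}h$, the products being taken in $N$. Let $m\in E$ correspond to the identity of $N$; it acts as $\theta$. Hence the action of $G$ includes the right multiplication of $N$ by $\theta(h)^{-1}h$, for every $h$. Since $t\neq1$, these elements include all $(x,0,0)$ and all $(0,y,0)$, so they generate $N$. Choose $\gamma\in G$ that acts as multiplication by the central element $(0,0,1)$ of $N$.

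The actions of $m$ and $\gamma$ commute, so the commutator $\kappa=m^{-1}\gamma^{-1}m\gamma$ is central in $G$. It follows that the commutator of $m^i$ and $\gamma^j$ is $\kappa^{ij}$. Both $\gamma^p$ and $m^{p-1}$ act trivially, so they are central, and $\kappa^p=\kappa^{p-1}=1$. Thus $\kappa=1$ and $\gamma^{-1}m\gamma=m$. But $\gamma$ sends $m$ to the element $(0,0,1)$ of $E$, a contradiction. $\Box$

\begin{lemma}\label{emblem}
If $K$ has characteristic zero and $t$ is transcendental over $\Q$, then $E(K,t)$ is embeddable.
\end{lemma}
{\it Proof.} The derivation $t\,d/dt$ of $\Q(t)$ extends to a derivation $\partial$ of $K$, with $\partial t=t$. Let $\widetilde N$ be the set $K^4$ with the product
$$(x,y,z,w)(x',y',z',w')=(x+x',\ y+y',\ z+z'+xy',\ w+w'+x\,\partial y').$$
This is a group, because $xy'$ and $x\,\partial y'$ are biadditive. Since $tx\,\partial(t^{-1}y')=x\,\partial y'-xy'$, the map
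$$\widetilde\theta(x,y,z,w)=(tx,\ t^{-1}y,\ z,\ w-z)$$
is an automorphism that lifts $\theta$. Its fixed subgroup is $\{(0,0,0,w):w\in K\}$, which is exactly the kernel of the projection $\widetilde N\to N$.

Let $G=\widetilde N\rtimes\langle m\rangle$, where $m$ has infinite order and $m^{-1}gm=\widetilde\theta(g)$. By the description of the fixed subgroup, $g\mapsto g^{-1}mg$ induces an injection $N\to G$. The conjugate of $g^{-1}mg$ by $h^{-1}mh$ is the conjugate of $m$ by
$$gh^{-1}mh=m\,\widetilde\theta(gh^{-1})\,h .$$
Hence this injection is a quandle homomorphism $E(K,t)\to\Conj(G)$. $\Box$

\begin{theorem}\label{embthm}
Every finite set of first-order sentences in $\lt$ that hold in all embeddable quandles also holds in some finite quandle that is not embeddable. In particular, embeddability is not characterized by finitely many implications between equations, even among finite quandles.
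\end{theorem}
{\it Proof.} For $n\geq1$, let $\Pi_n$ be the finite set of nonzero integer polynomials whose degree and coefficients are at most $n$ in absolute value. Choose a prime $p_n>n\,|\Pi_n|$. The members of $\Pi_n$ remain nonzero modulo $p_n$, and together they have fewer than $p_n$ roots. So there is $t_n\in\F_{p_n}$ that is a root of none of them. In particular $t_n\ne0,1$.

Let $K$ be a nonprincipal ultraproduct of the fields $\F_{p_n}$, and let $t\in K$ be the class of $(t_n)$. Then $K$ has characteristic zero and $t$ is transcendental over $\Q$. By (\ref{Eformula}), the corresponding ultraproduct of the quandles $E(\F_{p_n},t_n)$ is $E(K,t)$. This quandle is embeddable by Lemma~\ref{emblem}, so it satisfies the given sentences. By \L o\'s's theorem, so does $E(\F_{p_n},t_n)$ for infinitely many $n$. None of these is embeddable, by Lemma~\ref{nonemblem}. $\Box$

\section{Some Remaining Questions}

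We have shown that every basis of the laws of conjugation is infinite, but we have not produced a natural one. Can a basis be indexed by tangles, so that the determinants of Section~\ref{detsec} become their Alexander polynomials? Which Laurent polynomials occur as determinants of laws? Do the laws in two variables follow from finitely many laws of conjugation? Is it decidable whether a finite shelf obeys all laws of conjugation? Is there a version of the cohomology of \cite{CCES} that governs the deformations preserving these laws? Finally, the word problem for free spindles \cite{Deh} is not settled by our results. The shelves $S(K,{\bf t})$ separate infinitely many pairs of terms that no quandle can separate. Can the construction be iterated so as to separate all pairs that differ in the free spindle?

\end{document}
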